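\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remarks}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{$\bullet$\medskip\par}
\newcommand{\framed}[1]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\medskip}
\def\cL{{\mathcal L}}
\def\cX{{\mathcal X}}
\def\Q{{\mathbb Q}}

\title{\bf Mean square of $L(1,\chi)$ over thin subgroups,\\
fractions of small height,\\ and relative class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(p,m)$ be the mean square of $L(1,\chi)$ over the odd characters modulo a prime $p$ whose order divides $m=(p-1)/d$. Its asymptotic behavior was known, for all primes, in the range $\phi(d)=o(\log p)$. We give an asymptotic formula for all $d\leq p^{1-\varepsilon}$. The main term is a sum over the fractions lying in the subgroup of order $d$ of ${\mathbb F}_p^*$, and it reduces to $\pi^2/6$ when no fraction other than $1$ is small. We deduce that $M(p,m)\ll\log^2(2+\log d/\log\log p)$, together with estimates for relative class numbers. A zero-free half-plane, as recently announced, extends the results to every $d$, and we show that our bounds are sharp over that full range. Finally we prove unconditionally that $M(p,m)\sim\pi^2/6$ and $h^-=((1+o(1))p/4\pi^2)^{m/4}$ for $100\%$ of the imaginary abelian fields of prime conductor.
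\end{abstract}

\section{Introduction}

In all that follows $p$ is an odd prime, $d$ is an odd divisor of $p-1$ and $m=(p-1)/d$. We denote by $H$ the subgroup of order $d$ of ${\mathbb F}_p^*$, and by $\cX^-$ the set of the $m/2$ odd characters modulo $p$ which are trivial on $H$. The letters $\ell$ and $q$ stand for primes, and $P(n)$ is the largest prime factor of $n$, with $P(\pm1)=1$. We write $\log_2=\log\log$ and $\cL=\log p$.

The subfield $K_{p,d}$ of $\Q(\zeta_p)$ fixed by $H$ is imaginary of degree $m$, and each imaginary abelian field of prime conductor arises exactly once in this way. Consider the arithmetic and geometric means
$$M(p,m)=\frac2m\sum_{\chi\in\cX^-}|L(1,\chi)|^2,\qquad
G(p,m)=\prod_{\chi\in\cX^-}|L(1,\chi)|^{4/m}.$$
With $w_{p,1}=2p$ and $w_{p,d}=2$ for $d>1$, the relative class number of $K_{p,d}$ satisfies (see \cite[Chapter 4]{Was})
\begin{equation}\label{class}
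h_{p,d}^-=w_{p,d}\left(\frac{p\,G(p,m)}{4\pi^2}\right)^{m/4}
\leq w_{p,d}\left(\frac{p\,M(p,m)}{4\pi^2}\right)^{m/4}.
\end{equation}

For $d=1$, Walum \cite{Wal} found that $M(p,m)=\frac{\pi^2}6(1-\frac1p)(1-\frac2p)$. Louboutin and Munsch \cite[Theorem 1]{LM1} proved that
\begin{equation}\label{old1}
M(p,m)=\frac{\pi^2}6+O\left(d(\log p)^2p^{-1/(d-1)}\right)
\end{equation}
for $d$ up to a constant times $\log p/\log_2p$. For larger $d$ they obtained
\begin{equation}\label{old2}
M(p,m)\ll(\log_2d)^2\qquad\hbox{if }\log d=o(\log p/\log_2p),
\end{equation}
and they suggested that this might be sharp. Munsch and Shparlinski \cite[Theorem 2.1]{MS} treated all even moments, with the error term $O(p^{-(1-\varepsilon)/\phi(d)}+p^{-1/4+o(1)})$. This is an asymptotic formula when $\phi(d)=o(\log p)$, and in that range Louboutin \cite{Lou} gave an asymptotic for $\log h_{p,d}^-$. For almost all primes, \cite[Corollary 2.6]{MS} allows $d\leq p^{1/2-\varepsilon}$.

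Along Mersenne primes $p=2^d-1$ one has $M(p,m)=\pi^2/2+o(1)$, see \cite{LM2}. A formula valid for larger $d$ must therefore take into account the small fractions lying in $H$. Fractions $a/b$ will always be in lowest terms, with $b\geq1$ and $a\neq0$ of either sign. Let $\Gamma$ be the group of those with $p\nmid ab$ and $a/b\bmod p\in H$. We set
$$S(y)=\sum_{a/b\in\Gamma\atop P(ab)\leq y}\frac1{ab},\qquad
\theta=\min_{a/b\in\Gamma\setminus\{1\}}\max(|a|,b),$$
$$\kappa=2+\frac{\log d}{\log_2p},\qquad B=1+\frac{\log\kappa}{\log\theta}.$$
Since $-1\notin H$ we have $\theta\geq2$, so that $B\ll\log\kappa\ll\log_2p$. Our main result is the following.

\framed{
\begin{theorem}\label{main}
Fix $0<\delta<\delta'<1$ and assume that $m\geq p^{\delta'}$. Then, with implied constants depending only on $\delta$ and $\delta'$, we have
\begin{equation}\label{A}
M(p,m)=\frac{\pi^2}6S(y)+O(\kappa y^{-\delta})\qquad(2\leq y\leq e^{\sqrt{\log p}}),
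\end{equation}
\begin{equation}\label{B}
\Big|M(p,m)-\frac{\pi^2}6\Big|+|\log G(p,m)|\ll\kappa\theta^{-\delta}+p^{-(\delta'-\delta)/2},
\end{equation}
\begin{equation}\label{C}
B^{-2}\ll G(p,m)\leq M(p,m)\ll B^2,
\end{equation}
\begin{equation}\label{D}
M(p,m)=\frac{\pi^2}6+O\left(B^2p^{-1/\phi(d)}\right).
\end{equation}
Hence, for some $C=C(\delta')$,
$$\left(\frac p{CB^2}\right)^{m/4}\leq\frac{h_{p,d}^-}{w_{p,d}}\leq(CB^2p)^{m/4},$$
and if $\kappa=o(\theta^\delta)$ as $p\to\infty$, then
\begin{equation}\label{E}
M(p,m)=\frac{\pi^2}6+o(1),\qquad
h_{p,d}^-=w_{p,d}\left(\frac{(1+o(1))p}{4\pi^2}\right)^{m/4}.
\end{equation}
\end{theorem}}

\begin{remark}
(i) If $d\leq(\log p)^A$, then $\kappa$ and $B$ are bounded. In this range $M(p,m)$ is bounded, so (\ref{old2}) is not sharp, and (\ref{E}) holds as soon as $\theta\to\infty$. The error term in (\ref{D}) is then $O(p^{-1/\phi(d)})$. By the exact formula of \cite[Section 3]{LM1}, this is the true size of the error when $p=(a^d-1)/(a-1)$ and $d\geq5$ is a fixed prime. In the whole range of the theorem, $\theta\geq(\log p)^{1/\delta}$ suffices for (\ref{E}).

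(ii) In the arXiv version of \cite{MS} that we consulted, Remark 2.3 states an error term with no factor like $\kappa$, which would make $M(p,m)$ bounded for $d\leq p^{1/4-\varepsilon}$. It rests on Lemma 3.2 there: for $Q$ large and any set ${\mathcal A}$ of fractions with numerators and denominators in $[1,Q]$, the $k$-fold product set has more than $(Q^{-C/\log_2Q}\#{\mathcal A})^k$ elements, for all $k$. This cannot hold as stated, because for ${\mathcal A}=\{1,\dots,Q\}$ there are at most $(k+1)^Q$ products. We use no result of \cite{MS}.
\end{remark}

We next consider the values of $d$ left out by Theorem \ref{main}.

\framed{
\begin{theorem}\label{full}
(i) Let $\delta'\leq1/2$. Theorem \ref{main} remains true if the assumption $m\geq p^{\delta'}$ is replaced by the assumption that no $L(s,\chi)$ with $\chi\in\cX^-$ vanishes for $\Re s>1-\delta'$.

(ii) Let $T$ be a large integer, $Y\geq T$ and $\nu\in\{\pm1\}$. Unconditionally, there is a pair $(p,d)$ with $T<\theta\leq2T^2$, $\log\kappa\asymp\log Y$ and
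$$M(p,m)\asymp G(p,m)\asymp B^{2\nu},$$
the implied constants being absolute.
\end{theorem}}

According to the recent preprint \cite[Theorem 1.1]{OAI}, no Dirichlet $L$-function vanishes for $\Re s>7/8$. Granting this, {\it Theorem \ref{main} holds for all $p$ and all $d$}, with $\delta'=1/8$. Nothing else in this paper depends on \cite{OAI}. Part (ii) shows that over this full range both bounds in (\ref{C}) are optimal. Taking $Y$ to be a large fixed power of $T$, it also shows that (\ref{E}) can fail when $\theta$ is a small positive power of $\kappa$.

Lastly, for a typical field no condition on $d$ or on $\theta$ is needed.

\framed{
\begin{theorem}\label{almost}
(i) Fix $0<\delta<1/2$. There is $c>0$ such that for all but $O_\delta(x^{1-c})$ primes $p\leq x$, and all odd divisors $d\leq x^{1-\delta}$ of $p-1$,
$$\Big|M(p,m)-\frac{\pi^2}6\Big|+|\log G(p,m)|\ll_\delta\frac{\log^2\theta}\theta+x^{-c}.$$
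(ii) The formulas (\ref{E}) hold for $100\%$ of the imaginary abelian fields of prime conductor. That is, for each $\varepsilon>0$, the proportion of the pairs $(p,d)$ with $p\leq x$ for which the left hand side above exceeds $\varepsilon$ tends to $0$ as $x\to\infty$.
\end{theorem}}

For comparison, the range $d\leq p^{1/2}$ contains about one half of the pairs.

In Section \ref{sfrac} we express $M(p,m)$ and $G(p,m)$ as finite sums over $\Gamma$. In Section \ref{ssmall} we deduce a closed formula for $d\leq(\log p)^{2-\varepsilon}$. Section \ref{sasymp} contains the main idea. Every fraction of $\Gamma\setminus\{1\}$ has, in its numerator or denominator, a divisor $n\geq\theta$ with $n/P(n)<\theta$. Within a coset of $H$ such integers are multiplicatively independent, and therefore rare. Theorems \ref{main}, \ref{full} and \ref{almost} are proved in Sections \ref{smain}, \ref{sfull} and \ref{salmost}.

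\section{Fractions lying in a subgroup}\label{sfrac}

By orthogonality, $\epsilon(n):=\frac2m\sum_{\chi\in\cX^-}\chi(n)$ equals $1$ on $H$, $-1$ on $-H$ and $0$ elsewhere. From now on, {\it coset} means a coset of the group $\pm H$, which has order $2d$ and index $m/2$. If $u\neq v$ are positive integers in the same coset, then one of $\pm u/v$ lies in $\Gamma\setminus\{1\}$. Hence $\theta\leq m/2+1<p$, and
\begin{equation}\label{distinct}
\hbox{the integers $1,\dots,\theta-1$ lie in distinct cosets.}
\end{equation}
If $a/b\in\Gamma\setminus\{1\}$ has order $k\mid d$ modulo $p$, then $p$ divides the non-zero integer $b^{\phi(k)}\Phi_k(a/b)$, whose absolute value is at most $(|a|+b)^{\phi(k)}$. Thus, as in \cite{LM1},
\begin{equation}\label{thetalow}
\theta\geq p^{1/\phi(d)}/2.
\end{equation}
We call $|a|b$ the {\it height} of $a/b$. Let $\Gamma_0$ be the set of the elements of $\Gamma$ of height less than $p/2$.

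\subsection{Link with $M(p,m)$}

We use continued fractions, which were applied to Dedekind sums over small subgroups in \cite{BMS}.

\begin{proposition}\label{linkM}
For all $p$ and $d$ we have
\begin{equation}\label{Msum}
M(p,m)=\frac{\pi^2}6\sum_{a/b\in\Gamma_0}\frac1{ab}+O\left(\frac\cL m\right).
\end{equation}
Moreover, for $Z\geq1$,
\begin{equation}\label{tail}
\sum_{a/b\in\Gamma_0,\ |a|b\geq Z}\frac1{|a|b}\ll d\left(Z^{-1}+\cL p^{-2/3}\right).
\end{equation}
\end{proposition}

\begin{proof}
For odd $\chi$ we have $L(1,\chi)=\frac\pi{2p}\sum_{n=1}^{p-1}\chi(n)\cot(\pi n/p)$. By orthogonality this gives the known identity (see \cite{LM2})
\begin{equation}\label{ded}
M(p,m)=\frac{2\pi^2}p\sum_{h\in H}s(h,p),
\end{equation}
where $s(h,p)=\frac1{4p}\sum_{n=1}^{p-1}\cot(\pi n/p)\cot(\pi nh/p)$ is the Dedekind sum.

Let $1\leq h<p$ and $h/p=[0;c_1,\dots,c_n]$ with $c_n\geq2$. Then $n\ll\cL$ and $c_1\cdots c_n\leq p$. Let $u_j/b_j$ be the convergents and $a_j=b_jh-u_jp$. For $0\leq j<n$ the fractions $a_j/b_j$ are reduced, distinct and congruent to $h$, and $a_j$ has the sign $(-1)^j$. The identity $p=b_{j+1}|a_j|+b_j|a_{j+1}|$ gives
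\begin{equation}\label{pq}
c_{j+1}\leq\frac p{|a_j|b_j}\leq c_{j+1}+2.
\end{equation}
Conversely, let $a/b\equiv h$ with $|a|b<p/2$, and write $a=bh-up$. Then $\gcd(u,b)=1$ and $0<|h/p-u/b|<1/(2b^2)$. By Legendre's theorem, $a/b$ is one of the $a_j/b_j$.

The Barkan--Hickerson--Knuth formula \cite{Hic} gives $12s(h,p)=\sum_{j<n}(-1)^jc_{j+1}+O(1)$. By (\ref{pq}),
$$\frac{12s(h,p)}p=\sum_{j<n}\frac1{a_jb_j}+O\Big(\frac\cL p\Big)
=\sum_{a/b\equiv h\atop|a|b<p/2}\frac1{ab}+O\Big(\frac\cL p\Big).$$
Summing over $h\in H$ proves (\ref{Msum}). For each $h$, at most three of the $c_{j+1}$ are $\geq p^{1/3}$, and for the other indices $1/(|a_j|b_j)\ll p^{-2/3}$. This proves (\ref{tail}).
\end{proof}

\subsection{Link with $G(p,m)$}

\begin{proposition}\label{linkG}
For all $p$ and $d$ we have
$$\frac12\log G(p,m)=\sum_{\theta\leq n<p}\frac{\epsilon(n)\Lambda(n)}{n\log n}+O\left(\frac\cL m\right).$$
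\end{proposition}

\begin{proof}
The left hand side equals the same series taken over all $n\geq2$, and $\epsilon(n)=0$ for $2\leq n<\theta$. Since $\epsilon$ is supported on $2d$ residue classes, the terms with $p\leq n\leq p^2$ contribute $O(d\cL/p)$. So do the primes in $(p^2,e^p]$, by the Brun--Titchmarsh inequality, while the higher prime powers in that interval contribute $O(1/p)$. For $t\geq e^p$, the Siegel--Walfisz theorem gives $\sum_{n\leq t}\epsilon(n)\Lambda(n)\ll t/\log t$. By partial summation the terms with $n>e^p$ contribute $O(1/p)$.
\end{proof}

\section{Evaluation of $M(p,m)$ for $d\leq(\log p)^{2-\varepsilon}$}\label{ssmall}

In this range a single fraction determines the mean square.

\framed{
\begin{proposition}\label{rankone}
Let $d\geq3$ and let $a_0/b_0$ be an element of least height of $\Gamma\setminus\{1\}$. Then
$$M(p,m)=\frac{\pi^2}6\cdot\frac{a_0b_0+1}{a_0b_0-1}+O\left(dp^{-1/(3\sqrt d)}\right).$$
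\end{proposition}}

\begin{proof}
Put $Z=p^{1/(3\sqrt d)}$ and $g_0=a_0/b_0$. Let $g\in\Gamma\setminus\{1\}$ have height at most $Z$, so that $g_0$ does too. By the pigeonhole principle, $g_0^ig^j\equiv1\pmod p$ for some $(i,j)\neq(0,0)$ with $|i|,|j|\leq\sqrt d$. This fraction has height at most $p^{2/3}<p-1$. But a fraction $a/b\neq1$ which is congruent to $1$ has $|a|b\geq|a|+b-1\geq p-1$. Hence $g_0^ig^j=1$.

As $\Gamma$ is torsion-free, $g_0$ and $g$ generate a cyclic group, and by minimality of the height $g_0$ is a generator. Thus every element of $\Gamma$ of height at most $Z$ is a power of $g_0$. The powers of $g_0$ contribute $\sum_{j\in{\mathbb Z}}(a_0b_0)^{-|j|}+O(1/p)$ to the sum in (\ref{Msum}), which gives the main term. The other terms contribute $O(d/Z)$, by (\ref{tail}).
\end{proof}

For a Mersenne prime $p=2^d-1$ we have $a_0b_0=2$, and we recover the value $\pi^2/2$.

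\section{Asymptotic behavior of the sums over $\Gamma$}\label{sasymp}

\subsection{Independent integers in a coset}

Let $N(x)$ be the largest size of a multiplicatively independent set of integers in $[2,\min(x,p)]$ which is contained in one coset. We bound it by counting products, an idea used for fractions in subgroups in \cite{BKS} and \cite{MS}. Independence makes the count exact, however many factors we take.

\begin{lemma}\label{lemN}
Let $\mu=\log m/\log p$ and fix $0<\eta<1$. For $x\geq2$ we have
$$\frac{N(x)}x\ll\cL x^{-\mu/2}\qquad\hbox{and}\qquad
\frac{N(x)}x\ll_\eta\kappa\left(x^{-\eta}+\frac{p^\eta}m\right).$$
\end{lemma}

\begin{proof}
We may assume that $p$ is large, that $x\leq p$ and that $N=N(x)\geq2$. The products of $k$ of our $N$ integers, repetitions being allowed, are distinct, are at most $x^k$ and lie in one coset. Hence
\begin{equation}\label{count}
\binom{N+k-1}k\leq2d\lceil x^k/p\rceil\qquad(k\geq1).
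\end{equation}
Take $k=\lceil\cL/\log x\rceil\leq2\cL/\log x$. Then $(N/k)^k\leq4x^k/m$, so
\begin{equation}\label{Nk}
N/x\leq4km^{-1/k}.
\end{equation}
This gives the first bound. For the second we distinguish three cases.

Suppose that $x\geq\sqrt\cL$ and $d>p^{(1-\eta)/4}$. Then $k\ll\cL/\log\cL\ll\kappa$. If $m^{-1/k}>x^{-\eta}$, then $m^{(k-1)/k}\leq x^{\eta(k-1)}\leq p^\eta$, that is, $m^{-1/k}\leq p^\eta/m$. So (\ref{Nk}) suffices.

In the two other cases we take $k=\lfloor\cL/\log x\rfloor\geq\cL/(2\log x)$, so that the right hand side of (\ref{count}) is $2d$. Suppose that $x\geq\sqrt\cL$ and $d\leq p^{(1-\eta)/4}$. The binomial coefficient is at least $(1+(N-1)/k)^k$, whence
$$N-1\leq k\big((2d)^{1/k}-1\big)\leq(2d)^{1/k}\log(2d)\ll x^{(1-\eta)/2}\kappa\log x\ll\kappa x^{1-\eta}.$$

Finally let $x<\sqrt\cL$. Then $N\leq\sqrt\cL$ and $k\geq\cL/\log\cL$. Hence $2d\geq(k/N)^{N-1}\geq\cL^{(N-1)/3}$, and $N\ll\kappa$.
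\end{proof}

For $y\geq2$ we put
$$R(y)=\sum_{j:\ y\leq2^j<2p}j^2\,\frac{N(2^j)}{2^j}.$$
The first bound of Lemma \ref{lemN} gives, for all $p$ and $d$,
\begin{equation}\label{R1}
R(y)\ll\cL^4y^{-\mu/2}.
\end{equation}
The second one, with $\eta=\delta+(\delta'-\delta)/3$, gives
\begin{equation}\label{R2}
R(y)+\cL/m\ll\kappa y^{-\delta}+p^{-(\delta'-\delta)/2}\qquad\hbox{if }m\geq p^{\delta'}.
\end{equation}

\subsection{Reduction to independent integers}

We shall use repeatedly that, summing over all fractions,
\begin{equation}\label{smooth}
\sum_{P(ab)\leq y}\frac1{|a|b}=2\prod_{\ell\leq y}\frac{\ell+1}{\ell-1}\ll\log^2y\qquad(y\geq2).
\end{equation}

\begin{proposition}\label{key}
For all $p$ and $d$, and $y\geq2$, we have
\begin{equation}\label{K1}
\sum_{a/b\in\Gamma_0,\ P(ab)\geq y}\frac1{|a|b}\ll R(y)
\end{equation}
and
\begin{equation}\label{K2}
\Big|M(p,m)-\frac{\pi^2}6\Big|+|\log G(p,m)|\ll R(\theta)+\frac\cL m.
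\end{equation}
\end{proposition}

\begin{proof}
The set $\Gamma_0$ is stable under inversion, so in (\ref{K1}) we may assume that $\ell=P(ab)$ divides $a$. Write $a=\ell a'$ and let $2^{j-1}<\ell\leq2^j$, so that $y\leq2^j<2p$. Once $a'/b$ is given, $\ell$ lies in a known coset, so it takes at most $N(2^j)$ values. Since $P(a'b)\leq2^j$, summing over $a'/b$ by (\ref{smooth}) and then over $j$ proves (\ref{K1}).

We turn to $M(p,m)$. By (\ref{Msum}) and (\ref{K1}), it is enough to bound the sum of $1/(|a|b)$ over the $a/b\in\Gamma_0\setminus\{1\}$ with $P(ab)<\theta$. By inversion we may assume that $|a|\geq\theta$. Let
$${\mathcal N}=\{n\geq\theta:\ n/P(n)<\theta\}.$$
Multiplying the prime factors of $a$ in increasing order until the product reaches $\theta$, we obtain $a=na'$ with $n\in{\mathcal N}$ and $n<p$. Once $a'/b$ is given, $n$ lies in a known coset.

If $n,n'\in{\mathcal N}$ lie in the same coset and $P(n)=P(n')$, then $n/P(n)=n'/P(n')$ by (\ref{distinct}), so $n=n'$. Thus the elements of ${\mathcal N}$ in a coset have distinct largest prime factors. They are therefore multiplicatively independent, and our sum is
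$$\ll\log^2\theta\sum_{\theta\leq2^j<2p}2^{-j}N(2^j)\ll R(\theta).$$

For $G(p,m)$ we use Proposition \ref{linkG}. For $\ell<p$, let $n_\ell>1$ be the least power of $\ell$ lying in $\pm H$. The other such powers of $\ell$ are powers of $n_\ell$, so together they contribute at most $2/n_\ell$ in absolute value, and nothing if $n_\ell>p$. The $n_\ell$ are independent and at least $\theta$. Hence the total is $O(R(\theta))$.
\end{proof}

\subsection{The size of $S(y)$}

For $1\leq y<p$ put
$$W_y(\chi)=\prod_{\ell\leq y}\frac{1-\ell^{-2}}{|1-\chi(\ell)/\ell|^2}
=\prod_{\ell\leq y}\ \sum_{j\in{\mathbb Z}}\frac{\chi(\ell)^j}{\ell^{|j|}}.$$
Expanding the product and averaging, we obtain
\begin{equation}\label{SW}
S(y)=\frac2m\sum_{\chi\in\cX^-}W_y(\chi).
\end{equation}

\begin{lemma}\label{lemS}
For $1\leq y<\theta$ we have $S(y)=1+O(\theta^{-1/2}\log^2\theta)$. For $1\leq y<p$ we have $0<S(y)\ll(1+\log y/\log\theta)^2$.
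\end{lemma}

\begin{proof}
Let $a/b\in\Gamma\setminus\{1\}$ with $P(ab)<\theta$ and, as before, $|a|\geq\theta$. Then $a$ has a divisor $u$ with $\sqrt\theta\leq u<\theta$. Indeed, take a prime factor $\geq\sqrt\theta$ if there is one, and otherwise multiply prime factors until the product reaches $\sqrt\theta$. By (\ref{distinct}), the fraction $(a/u)/b$ determines $u$. The first assertion now follows from (\ref{smooth}).

For $y\geq\theta$ we have $W_y(\chi)\leq W_{\theta-1}(\chi)\prod_{\theta\leq\ell\leq y}\frac{\ell+1}{\ell-1}$. So the second assertion follows from the first, by (\ref{SW}) and Mertens' theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

We may assume that $p$ is large. Estimate (\ref{B}) follows from (\ref{K2}) and (\ref{R2}).

For (\ref{A}), we remove from (\ref{Msum}) the terms with $P(ab)>y$. By (\ref{K1}) and (\ref{R2}) the total error is $O(\kappa y^{-\delta})$. What remains is $S(y)$ without its terms of height $\geq p/2$. By Rankin's trick with $\sigma=\cL^{-1/2}\leq1/\log y$, these missing terms contribute
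$$\ll p^{-\sigma}\prod_{\ell\leq y}\frac{1+\ell^{\sigma-1}}{1-\ell^{\sigma-1}}
\ll e^{-\sqrt\cL}\log^2y\ll y^{-\delta}.$$

For (\ref{C}), take $y=\kappa^{1/\delta}$. Then (\ref{A}) and Lemma \ref{lemS} give $M(p,m)\ll B^2$. In Proposition \ref{linkG} the higher prime powers contribute $O(1)$, and so do the primes exceeding $y$, since $R(y)\ll1$. Hence
\begin{equation}\label{logG}
\frac12|\log G(p,m)|\leq\sum_{\theta\leq\ell\leq y}\frac1\ell+O(1)\leq\log B+O(1).
\end{equation}

It remains to prove (\ref{D}). If $\phi(d)>\cL$, it follows from (\ref{C}). If $d=1$, it follows from Walum's formula. If $d\geq3$ and $\phi(d)<6\sqrt d$, then $d$ is bounded and $\phi(d)\geq2$, and we conclude by (\ref{Msum}), (\ref{tail}) with $Z=\theta$, and (\ref{thetalow}). Finally let $6\sqrt d\leq\phi(d)\leq\cL$. Then $d\leq\cL^{3/2}$, so $dp^{-1/(6\sqrt d)}\ll1$, and the error term in Proposition \ref{rankone} is $O(p^{-1/\phi(d)})$. The main term there is $\pi^2/6+O(1/\theta)$, and we conclude by (\ref{thetalow}).

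The last assertions of the theorem follow from (\ref{class}), (\ref{B}) and (\ref{C}). $\bullet$

\begin{remark}
Taking $y=\cL^{8/\mu}$ in (\ref{R1}), (\ref{smooth}) and (\ref{K1}), we get from (\ref{Msum}), unconditionally and for every $d$,
$$M(p,m)\ll\left(\frac{\log p\,\log_2p}{\log m}\right)^2.$$
This improves on the classical bound $\log^2p$ as soon as $\log m/\log_2p\to\infty$.
\end{remark}

\section{The largest values of $d$}\label{sfull}

\subsection{Results on $L$-functions and on prime ideals}

The first result is a special case of \cite[Lemma 2.1 and Proposition 2.2]{GS}.

\begin{lemma}\label{lemGS}
(i) Let $0<\delta'\leq1/2$. If $\chi$ is non-principal modulo $p$ and $L(s,\chi)\neq0$ for $\Re s>1-\delta'$, then for $y\geq2$
$$\log L(1,\chi)=\sum_{2\leq n\leq y}\frac{\chi(n)\Lambda(n)}{n\log n}+O_{\delta'}\left(\cL y^{-\delta'}\log^2y\right).$$
(ii) For all but $x^{1/2+o(1)}$ primitive characters of conductor at most $x$, we have $|L(1,\chi)|\asymp\prod_{\ell\leq(\log x)^4}|1-\chi(\ell)/\ell|^{-1}$.
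\end{lemma}

The second is due to Thorner and Zaman. The lower bound is proved in \cite{TZ1} and restated in the introduction of \cite{TZ2}. The upper bound is \cite[Theorem 1.1]{TZ2}.

\begin{lemma}\label{lemTZ}
There is an absolute constant $C_0$ with the following property. Let $q$ be a large prime and $K=\Q(\zeta_q)$. Let $F/K$ be an abelian extension whose conductor divides the positive integer $f$, and put $\Delta=(q^2f)^q$. For $\sigma\in{\rm Gal}(F/K)$ and $x\geq\Delta^{C_0}$, the number $\pi_\sigma(x)$ of unramified prime ideals of $K$ with norm at most $x$ and Artin symbol $\sigma$ satisfies
$$\frac{\Delta^{-5}x}{[F:K]\log x}\ll\pi_\sigma(x)\ll\frac x{[F:K]\log x},$$
with absolute implied constants.
\end{lemma}

Here $\Delta$ is an upper bound for their quantity $D_K{\mathcal Q}\,[K:\Q]^{[K:\Q]}$. We note that the conductor of $K(\zeta_n)/K$ divides $n$, and that the conductor of $K((a/b)^{1/q})/K$ divides $q^2|a|b$. Indeed, the latter extension is unramified outside $qab$ and tame outside $q$, and in $\Q_q(\zeta_q)$ the units congruent to $1$ modulo $q^2$ are $q$-th powers.

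\subsection{Proof of Theorem \ref{full} (i)}

We may assume that $p$ is large and $m<p^{\delta'}$, so that $\kappa\asymp\cL/\log\cL$. Put $y_1=\cL^{2/(\delta+\delta')}$. For $y_1\leq y<p$, the quantity $E=\cL y^{-\delta'}\log^2y$ satisfies $E=o(1)$ and $E\log^2y\ll\kappa y^{-\delta}$. The sum in Lemma \ref{lemGS} (i) differs from $-\sum_{\ell\leq y}\log(1-\chi(\ell)/\ell)$ by $O(y^{-1/2})$. Hence $|L(1,\chi)|^2=\frac{\pi^2}6W_y(\chi)(1+O(E))$. Averaging over $\cX^-$, we get
$$M(p,m)=\frac{\pi^2}6S(y)(1+O(E)),\qquad
\frac12\log G(p,m)=\sum_{\theta\leq n\leq y}\frac{\epsilon(n)\Lambda(n)}{n\log n}+O(E).$$
By Lemma \ref{lemS}, this proves (\ref{A}) for $y\geq y_1$. The choice $y=y_1$ proves (\ref{C}), as in (\ref{logG}), and (\ref{D}) follows since $\phi(d)>\cL$. If $\theta\geq y_1+1$, the choice $y=\theta-1$ proves (\ref{B}), because $\delta<1/2$.

If $y<y_1$ in (\ref{A}), or $\theta<y_1+1$ in (\ref{B}), then the error term exceeds a fixed positive power of $\cL$. The other terms are $O(\log^2\cL)$, so there is nothing to prove. $\bullet$

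\subsection{Proof of Theorem \ref{full} (ii)}

As Chowla \cite{Cho} did for quadratic characters, we prescribe the values at the small primes. Let $q$ be a prime with $T^2<q<2T^2$. Choose $t(\ell)\in{\mathbb Z}/q{\mathbb Z}$ uniformly and independently for $\ell\leq T$, and extend $t$ to a completely additive function on $[1,T]$. Two given distinct integers of $[1,T]$ have the same image with probability $1/q$. As there are fewer than $q$ pairs, some choice is injective on $[1,T]$. We fix it and put $t(\ell)=0$ for $T<\ell\leq Y$.

Let $F$ be generated over $K=\Q(\zeta_q)$ by $\sqrt{-1}$ and by all $\sqrt\ell$ and $\ell^{1/q}$ with $\ell\leq Y$, $\ell\neq q$. These primes are unramified in $K$, and $\sqrt{-1}\notin K$. By Kummer theory there is $\sigma\in{\rm Gal}(F/K)$ with
$$\sigma(\sqrt{-1})=-\sqrt{-1},\qquad\sigma(\sqrt\ell)=\nu\sqrt\ell,\qquad
\sigma(\ell^{1/q})=\zeta_q^{t(\ell)}\ell^{1/q}.$$
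We apply Lemma \ref{lemTZ} with $f=4q^2\prod_{\ell\leq Y}\ell$ and $x=\exp(Y^4)$. Since $\log\Delta$ and $\log[F:K]$ are $O(Y^3)$, we get $\pi_\sigma(x)\geq x^{9/10}$. At most $q\sqrt x$ of these ideals lie above rational primes $\leq\sqrt x$. The others have degree one, and they lie above at least $x^{4/5}$ primes $p\in(\sqrt x,x]$. We can thus choose such a $p$ for which every non-principal character satisfies the estimate of Lemma \ref{lemGS} (ii).

We have $p\equiv1\pmod q$ and $p\equiv3\pmod4$. So we may take $m=2q$, and then $\log\kappa\asymp\log Y$. The $q$-th power residue symbol modulo our prime ideal gives an even character $\psi$ modulo $p$, of order $q$, with $\psi(\ell)=\zeta_q^{t(\ell)}$ for $\ell\leq Y$, $\ell\neq q$. It is trivial on $\pm H$ and injective on $[1,T]$. Hence $T<\theta\leq q+1\leq2T^2$ and $B\asymp\log Y/\log T$.

The elements of $\cX^-$ are the characters $\psi^j(\frac\cdot p)$. They all take the value $\nu$ at the primes $\ell\neq q$ of $(T,Y]$. As $(\log x)^4=Y^{16}$, Mertens' theorem gives
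$$|L(1,\chi)|^2\asymp B^{2\nu}W_T(\chi)\qquad(\chi\in\cX^-).$$
The arithmetic mean of $W_T$ is $S(T)\ll1$, by Lemma \ref{lemS}. Its geometric mean is $\gg1$, because $\log W_T(\chi)=2\Re\sum_{\ell\leq T}\chi(\ell)/\ell+O(1)$ and $\epsilon(\ell)=0$ for $\ell\leq T$. Hence both means are $\asymp1$. $\bullet$

\section{Almost all fields}\label{salmost}

\subsection{Proof of Theorem \ref{almost} (i)}

We use the pigeonhole argument of Matthews \cite{Mat}. Put $r=\lceil2/\delta\rceil$, $X=x^{\delta/(4r+4)}$ and $V=(2x^{1-\delta})^{1/r}$. Call $p\leq x$ exceptional if $p\leq x^{1-\delta/2}$, or if $N(X)>r$ for some odd divisor $d\leq x^{1-\delta}$ of $p-1$.

In the second case there are independent integers $n_0,\dots,n_r\leq X$ in one coset. The $n_i/n_0$ lie in a group of order $2d\leq V^r$. So $\prod_{i=1}^r(n_i/n_0)^{e_i}\equiv1\pmod p$ for some integers $|e_i|\leq V$, not all zero. Given the $n_i$ and the $e_i$, the prime $p$ then divides a fixed non-zero integer of absolute value at most $X^{rV}$. The number of exceptional primes is therefore
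$$\ll_\delta x^{1-\delta/2}+X^{r+1}V^{r+1}\log x\ll x^{1-\delta/4}\log x.$$

For the other primes, and $x$ large, we have $m\geq x^{\delta/3}$, so $\mu\geq\delta/3$. In $R(\theta)$ we use $N(2^j)\leq r$ for $2^j\leq X$, and (\ref{R1}) for the remaining terms. This gives $R(\theta)\ll r\theta^{-1}\log^2\theta+\cL^4X^{-\delta/6}$, and we conclude by (\ref{K2}). $\bullet$

\subsection{A given fraction rarely lies in $H$}

By the Brun--Titchmarsh inequality,
\begin{equation}\label{BT}
\hbox{each $m\leq x^{2/3}$ occurs in }O\left(\frac x{\phi(m)\log x}\right)\hbox{ pairs $(p,d)$ with $p\leq x$.}
\end{equation}
Summing over $m$ gives $O(x)$, and we need to gain on this bound.

\framed{
\begin{proposition}\label{rare}
Fix a fraction $g=a/b\neq\pm1$. The number of pairs $(p,d)$ with $p\leq x$ and $g\in\Gamma$ is $o(x)$.
\end{proposition}}

If $g\in\Gamma$ and $q\mid m$, then $g$ is a $q$-th power modulo $p$, which saves a factor $q$. Lemma \ref{lemTZ} combines this with a congruence on $p$ only for moduli up to $x^{c/q}$. We therefore discard the large prime factors of $m$, and we show that for most pairs this costs less than the saving.

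\medskip
\begin{proof}
Let $z$ be so large that, for all $q>z$, Lemma \ref{lemTZ} applies and $g$ is not a $q$-th power in $\Q$. Put $Z=e^z$, and let $x$ be large in terms of $g$ and $z$. All implied constants are absolute unless indicated.

{\it Step 1.} If $m>x^{2/3}$, then $d<x^{1/3}$ and $p\mid a^d-b^d$. There are $O_g(x^{2/3})$ such pairs. From now on $m\leq x^{2/3}$. By (\ref{BT}), the number of pairs for which $m$ has no prime factor in $(z,Z]$ is
$$\ll\frac x{\log x}\prod_{\ell\leq x,\ \ell\notin(z,Z]}\left(1+\frac\ell{(\ell-1)^2}\right)\ll\frac{x\log z}z.$$

{\it Step 2.} Let $u\in(z,Z^2]$ be a power of $2$. Let $\tau(n)$ be the number of divisors of $n$, and let $\tau(n;u)$ be the number of those with no prime factor $\leq x^{1/u}$. We discard the pairs for which, for some such $u$,
\begin{equation}\label{irregular}
\tau(p-1;u)>u^{7/4}.
\end{equation}
Uniformly for multiplicative functions with $0\leq f\leq\tau^2$, we have by \cite[Corollary 1.2]{Pol}
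$$\sum_{p\leq x}f(p-1)\ll\frac x{\log x}\exp\Big(\sum_{\ell\leq x}\frac{f(\ell)-1}\ell\Big).$$
Take $f(n)=\tau(n)\tau(n;u)^{1/3}$. As $2^{4/3}-2<0.52$, the right hand side is $O(xu^{0.52})$. Each prime occurs in at most $\tau(p-1)$ pairs. So (\ref{irregular}) holds for $\ll xu^{0.52-7/12}\leq xu^{-1/16}$ pairs. Summing over $u$, we have discarded $O(xz^{-1/16})$ pairs.

{\it Step 3.} Fix $q\in(z,Z]$. We count the remaining pairs with $q\mid m$. Let $u$ be the power of $2$ in $[q^{5/4},2q^{5/4})$, and put $w=x^{1/u}$ and $c=1/(2C_0)$. Write $m=m_1m_2$, where $P(m_1)\leq w$ and $m_2$ has no prime factor $\leq w$. Then $q\mid m_1$. By (\ref{BT}) and Rankin's trick, the number of pairs with $m_1>x^{c/q}$ is
$$\ll\frac x{\log x}\,e^{-cu/q}\sum_{m_1}\frac{m_1^{1/\log w}}{\phi(m_1)}\sum_{m_2\leq x}\frac1{\phi(m_2)}
\ll\frac x{\log x}\,e^{-cu/q}\cdot\log w\cdot u\leq xe^{-cq^{1/4}}.$$

Now fix $m_1\leq x^{c/q}$. If $g\in\Gamma$, then $p$ splits completely in $F=\Q(\zeta_{m_1},g^{1/q})$. The field $\Q(g^{1/q})$ has degree $q$ and is not normal, so it lies in no cyclotomic field. Hence $[F:\Q]=q\phi(m_1)$. The extension $F/\Q(\zeta_q)$ is abelian, and in Lemma \ref{lemTZ} we may take $f=q^2m_1|a|b$. Then $\Delta^{C_0}\leq(q^4|a|b)^{C_0q}\sqrt x\leq x$. Each $p$ lies below $q-1$ prime ideals of $\Q(\zeta_q)$, so there are $O(x/(q\phi(m_1)\log x))$ choices for $p$.

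Given $m_1$ and $p$, there are at most $\tau(p-1;u)\leq u^{7/4}$ choices for $m_2$. The number of pairs with $m_1\leq x^{c/q}$ is thus
$$\ll\frac{u^{7/4}x}{q\log x}\sum_{P(m_1)\leq w,\ q\mid m_1}\frac1{\phi(m_1)}
\ll\frac{u^{3/4}x}{q^2}\ll xq^{-17/16}.$$

Summing over $q>z$ and collecting the three steps, we find $O(xz^{-1/16})$ pairs in all, for $x$ large. Since $z$ is arbitrarily large, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{almost} (ii)}

There are $\gg x$ pairs with $p\leq x$, by the Bombieri--Vinogradov theorem applied to the odd $d\leq x^{1/3}$. Fix $\varepsilon>0$ and a small $\delta>0$. The pairs with $d>x^{1-\delta}$ have $m<x^\delta$, so by (\ref{BT}) their number is $O(\delta x)$. The exceptional primes of part (i) occur in $o(x)$ pairs.

For the other pairs and $x$ large, part (i) shows that $|M(p,m)-\pi^2/6|+|\log G(p,m)|\leq\varepsilon$, unless $\theta$ is bounded in terms of $\delta$ and $\varepsilon$. In that case $\Gamma$ contains one of finitely many fixed fractions $g\neq\pm1$. By Proposition \ref{rare} this happens for $o(x)$ pairs. We conclude by letting $\delta\to0$. $\bullet$

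\section{Concluding remarks}

Two questions remain open. The first is whether $\kappa$ can be removed from Theorem \ref{main}, for every prime, when $m\geq p^{\delta'}$. Theorem \ref{almost} (i) does this outside a thin set of primes, and the examples of Theorem \ref{full} (ii) do not exclude it, since their degree $m$ is small. Our method would require that boundedly many small primes always generate a subgroup of ${\mathbb F}_p^*$ of order at least $p^{1-\varepsilon}$, and we cannot prove this.

The second is whether, for almost all $p$, (\ref{E}) holds for all large $m$ simultaneously. This seems to require that the index of $2$ modulo $p$ be rarely large, a problem closely related to Artin's primitive root conjecture.

\end{document}
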